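# The generalized Eshelby conjecture for anisotropic media: A short proof of the weak version and explicit counter-examples to the high-order version

Claude

*Autonomous unpublished manuscript*

## Abstract

Yuan, Huang and Wang proved the generalized weak version of the Eshelby conjecture for cubic, transversely isotropic, orthotropic and monoclinic media. For each of these symmetries they found a medium in which two uniform eigenstrains both induce uniform interior strains only if the inclusion is an ellipsoid. Their proof reduces the problem to the Dive–Nikliborc characterization of ellipsoids by the Newtonian potential. We give a short proof that treats the four symmetries together and does not assume this characterization. The inclusion is compared with the smallest ellipsoid containing it. If the two differed, the attraction of the region between them would generate a volume-preserving affine flow that carries the inclusion strictly inside the ellipsoid, contradicting minimality. The same argument proves the weak version for each medium in an open set that meets every symmetry class. We also give explicit counter-examples to the strong version of the high-order conjecture in every degree $n\ge2$.

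## 1. Introduction

Eshelby (1957) showed that a uniform eigenstrain in an ellipsoidal region of an infinite elastic medium strains that region uniformly. He later conjectured that no other shape does so (Eshelby, 1961). The weak version of the conjecture assumes uniformity for all eigenstrains, and the strong version assumes it for one. For three-dimensional isotropic media, the weak version was proved by Kang and Milton (2008) and by Liu (2008).

Yuan et al. (2021) extended the weak version to four anisotropic symmetries. They selected elastic constants for which the displacement is expressed through a scalar potential, and treated the symmetries in turn by Fourier integrals and changes of coordinates. Each case ends with the theorem of Dive (1931) and Nikliborc (1932): a bounded domain whose Newtonian potential is quadratic inside it is an ellipsoid.

That theorem carries the geometric content of the result. Its standard proof compares the domain with an ellipsoid whose potential has *the same quadratic part*. To obtain this ellipsoid, one proves that the quadratic part is definite, expresses the potential of an ellipsoid by elliptic integrals, and shows that the resulting transcendental equations for the semi-axes are solvable. Kang and Milton (2008) quote the last step from Dive and Nikliborc. The short proof of Eberle and Weiss (2020), set in the obstacle problem, quotes it from DiBenedetto and Friedman (1986).

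In this work we dispense with all three steps by comparing the inclusion with its *enclosing ellipsoid of least volume*. The two quadratic parts then need not agree. It is enough that their traces agree, which is automatic.

Several ingredients are due to others. The sign of the attraction at a point of contact is the observation of Dive and Nikliborc. The extremal ellipsoid and its first-order optimality go back to Löwner and to John (1948), and it is a classical tool for characterizing ellipsoids in convex geometry (Danzer et al., 1957). The conditions (3.1) below, and the remark that two derivatives of the potential suffice, come from Yuan et al. (2021). We have not found the extremal ellipsoid applied to this problem before.

Section 2 formulates the problem. Section 3 proves the main theorem, using only standard properties of Green functions. Sections 4 and 5 are supplements, on further media and on polynomial eigenstrains.

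## 2. Formulation of the generalized conjecture

An *inclusion* is a bounded connected open set $\Omega\subset\mathbb R^3$ with Lipschitz boundary. An *ellipsoid* is a set $\{x:|Mx+d|<1\}$ with $M$ invertible. An *elastic tensor* $C$ has the usual major and minor symmetries and is positive definite on symmetric tensors. We use Voigt notation $C_{11},\dots,C_{66}$, sum over repeated Latin indices, and write $a\odot b=\frac12(a\otimes b+b\otimes a)$.

Let $A_{ik}(\xi)=C_{ijkl}\xi_j\xi_l$. An eigenstrain $\varepsilon^*$, with eigenstress $\sigma^*=C:\varepsilon^*$, induces the unique displacement $u$ satisfying

$$
A(\partial)u=\operatorname{div}(\sigma^*\chi_\Omega)\ \text{ in }\mathbb R^3,\qquad u\to0\ \text{ at infinity}. \tag{2.1}
$$

It is given by (Mura, 1987)

$$
u_i(x)=\int_\Omega \partial_lG_{ik}(x-y)\,\sigma^*_{kl}(y)\,dy,\qquad
G(z)=-\frac1{8\pi^2|z|}\oint_{|\xi|=1,\ \xi\cdot z=0}A(\xi)^{-1}\,ds. \tag{2.2}
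$$

The Green function $G$ has Fourier transform $-A(\xi)^{-1}$. It is smooth away from the origin, even, and homogeneous of degree $-1$.

We also use its scalar counterpart. For a symmetric positive definite matrix $P$, the operator $L_P=\operatorname{div}(P\nabla\,\cdot\,)$ has the fundamental solution

$$
\Gamma_P(z)=-\frac{(z\cdot P^{-1}z)^{-1/2}}{4\pi\sqrt{\det P}},\qquad\text{with}\quad
P\nabla\Gamma_P(z)=z\,k_P(z),\quad k_P(z)=\frac{(z\cdot P^{-1}z)^{-3/2}}{4\pi\sqrt{\det P}}. \tag{2.3}
$$

Put $N_P=\Gamma_P*\chi_\Omega$. Then $L_PN_P=\chi_\Omega$, and $N_P$ is smooth in $\Omega$. By Liouville's theorem, a solution of $L_Pw=0$ in $\mathbb R^3$ that vanishes at infinity is zero.

For uniform $\varepsilon^*$, the inclusion has the *uniformity property* for $(\varepsilon^*,C)$ if $u$ is affine in $\Omega$. The *generalized weak version* for a material symmetry states that the inclusions with this property for all uniform $\varepsilon^*$ and all $C$ of that symmetry are precisely the ellipsoids.

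For polynomial $\varepsilon^*$ of degree $n$, the inclusion has the *polynomial conservation property* if $u$ is a polynomial of degree $n+1$ in $\Omega$. The *strong version of the high-order conjecture* states that this property, for a single pair $(\varepsilon^*,C)$, forces $\Omega$ to be an ellipsoid.

## 3. Proof of the generalized weak version for uniform eigenstrains

The following is Theorem 3.1 of Yuan et al. (2021), with one pair of eigenstrains serving all four symmetries.

**Theorem 3.1.** *Let $\varepsilon^{(1)}=e_1\odot e_3$ and $\varepsilon^{(2)}=e_2\odot e_3$. For each of the cubic, transversely isotropic, orthotropic and monoclinic symmetries, there is an elastic tensor $C$ of exactly that symmetry for which the following holds. An inclusion $\Omega$ has the uniformity property for both $(\varepsilon^{(1)},C)$ and $(\varepsilon^{(2)},C)$ if and only if it is an ellipsoid.*

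*Indeed, this equivalence holds for every $C$ that has the $x_3$-axis as a two-fold axis and satisfies*

$$
C_{36}=C_{45}=0,\qquad C_{13}=-C_{55},\qquad C_{23}=-C_{44}. \tag{3.1}
$$

Ellipsoids have the uniformity property for every pair $(\varepsilon^*,C)$, as we recall next. The theorem therefore implies the generalized weak version for these four symmetries.

### 3.1. Ellipsoids have the uniformity property

The first lemma is the classical chord computation used by Eshelby (1957).

**Lemma 3.1.** *Let $K$ be continuous on $\mathbb R^3\setminus\{0\}$, odd, and homogeneous of degree $-2$. If $E$ is an ellipsoid, then $\int_EK(x-y)\,dy$ is affine for $x\in E$.*

*Proof.* Write $E=\{y:|My+d|<1\}$. For $x\in E$ and $\omega\in S^2$, define $\ell(\omega)>0$ by $x-\ell(\omega)\omega\in\partial E$. Polar coordinates and the oddness of $K$ give

$$
\int_EK(x-y)\,dy=\int_{S^2}K(\omega)\ell(\omega)\,d\omega=\frac12\int_{S^2}K(\omega)\big(\ell(\omega)-\ell(-\omega)\big)\,d\omega .
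$$

The numbers $\ell(\omega)$ and $-\ell(-\omega)$ are the two roots $t$ of $|Mx+d-tM\omega|^2=1$. Their sum is $2(Mx+d)\cdot M\omega/|M\omega|^2$, which is affine in $x$. ∎

Applied to $K=\nabla G$ in (2.2), this proves the "if" part of Theorem 3.1, for every $C$ and every uniform eigenstrain.

### 3.2. Comparison with the smallest enclosing ellipsoid

Let $k$ be continuous on $\mathbb R^3\setminus\{0\}$, positive, even, and homogeneous of degree $-3$. For a bounded measurable set $D$, put

$$
F_D(x)=\int_D(x-y)\,k(x-y)\,dy .
$$

This field is continuous on $\mathbb R^3$, because its kernel is locally integrable. For a test function $\psi$,

$$
-\int_{\mathbb R^3} z\,k(z)\cdot\nabla\psi(z)\,dz=-\int_{S^2}k(\omega)\int_0^\infty\frac{d}{dt}\psi(t\omega)\,dt\,d\omega=\gamma\,\psi(0),\qquad \gamma=\int_{S^2}k\,d\omega .
$$

Hence, in the sense of distributions,

$$
\operatorname{div}F_D=\gamma\chi_D. \tag{3.2}
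$$

**Lemma 3.2.** *If $F_\Omega$ is affine in the inclusion $\Omega$, then $\Omega$ is an ellipsoid.*

*Proof.* Call an affine map $T(x)=Mx+d$ *admissible* if $|T|\le1$ on $\overline\Omega$. The admissible maps form a compact set, since $\Omega$ contains a ball. Some of them are invertible, since $\Omega$ is bounded. Choose an admissible $T$ with $|\det M|$ maximal. As $T$ is an open map, the ellipsoid $E=\{|T|<1\}$ contains $\Omega$.

Let $D=E\setminus\Omega$. By the hypothesis and Lemma 3.1, $F_D=F_E-F_\Omega$ agrees in $\Omega$ with an affine field $v(x)=Hx+b$. By continuity, it agrees with $v$ on $\overline\Omega$. Since $D$ does not meet $\Omega$, equation (3.2) gives $\operatorname{tr}H=0$.

Suppose that $D$ has positive volume. Let $x\in\overline\Omega$ satisfy $|T(x)|=1$, and let $\nu=M^{\mathsf T}T(x)$, an outward normal to $E$ at $x$. For every $y\in E$ we have $\nu\cdot(x-y)=1-T(x)\cdot T(y)>0$. Therefore

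$$
\nu\cdot v(x)=\int_D\nu\cdot(x-y)\,k(x-y)\,dy>0. \tag{3.3}
$$

Let $\Phi_t$ be the flow of $\dot x=-v(x)$. Each $\Phi_t$ is affine, with determinant $e^{-t\operatorname{tr}H}=1$. Put $g(t,x)=|T(\Phi_t(x))|^2$. On $\overline\Omega$ we have $g(0,x)\le1$, and wherever equality holds, (3.3) gives

$$
\partial_tg(0,x)=-2\,\nu\cdot v(x)<0 .
$$

It follows that $g(t,\cdot)<1$ on $\overline\Omega$ for small $t>0$. Otherwise there would be $t_j\downarrow0$ and $x_j\to x$ in $\overline\Omega$ with $g(t_j,x_j)\ge1\ge g(0,x_j)$. Then $g(0,x)=1$, while the mean value theorem would give $\partial_tg(0,x)\ge0$.

For such a $t$, the map $\kappa\,T\circ\Phi_t$ is admissible for some $\kappa>1$. Its determinant is $\kappa^3\det M$, which contradicts the choice of $T$.

Thus $D$ has zero volume, and so $\overline\Omega=\overline E$. A Lipschitz domain is the interior of its closure, so $\Omega=E$. ∎

The case $k(z)=|z|^{-3}$ is the Dive–Nikliborc theorem. We need the following form.

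**Corollary 3.1.** *Let $P=\operatorname{diag}(P_1,P_2,P_3)$ be positive definite. If $\partial_1N_P$ and $\partial_2N_P$ are affine in $\Omega$, then $\Omega$ is an ellipsoid.*

*Proof.* In $\Omega$, all third derivatives of $N_P$ other than $\partial_3^3N_P$ vanish by hypothesis. Differentiating $L_PN_P=1$ with respect to $x_3$ shows that this one vanishes too. As $\Omega$ is connected, $P\nabla N_P$ is affine in it. By (2.3), this field is $F_\Omega$ for $k=k_P$, so Lemma 3.2 applies. ∎

### 3.3. Proof of Theorem 3.1

Under (3.1), the stress $\sigma=C:\varepsilon$ produced by a strain $\varepsilon$ satisfies

$$
\sigma_{31}=2C_{55}\varepsilon_{13},\qquad \sigma_{32}=2C_{44}\varepsilon_{23},\qquad
\sigma_{33}=-C_{55}\varepsilon_{11}-C_{44}\varepsilon_{22}+C_{33}\varepsilon_{33}.
$$

When $\varepsilon$ is the strain of $u$, the terms containing $u_1$ and $u_2$ cancel in $\partial_j\sigma_{3j}$. The third component of (2.1) thus reads

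$$
L_Pu_3=\partial_j(\sigma^*_{3j}\chi_\Omega),\qquad P=\operatorname{diag}(C_{55},C_{44},C_{33}). \tag{3.4}
$$

Since $u_3$ vanishes at infinity, $\varepsilon^{(1)}$ induces $u_3=C_{55}\,\partial_1N_P$, and $\varepsilon^{(2)}$ induces $u_3=C_{44}\,\partial_2N_P$. If both are affine in $\Omega$, then $\Omega$ is an ellipsoid by Corollary 3.1.

It remains to exhibit a tensor of each symmetry. Consider the Voigt matrices

$$
\begin{pmatrix}
4+2p&-1&-1&0&0&r\\
-1&4+p&-1&0&0&-r\\
-1&-1&4&0&0&0\\
0&0&0&1&0&0\\
0&0&0&0&1&0\\
r&-r&0&0&0&1+q
\end{pmatrix},\qquad p,q\ge0,\quad 0\le r\le\tfrac14 .
$$

They have the $x_3$-axis as a two-fold axis, satisfy (3.1), and are positive definite by strict diagonal dominance. Every symmetry of $C$ preserves the tensor $V_{ik}=C_{ijkj}$, which here equals $\operatorname{diag}(6+2p+q,\ 6+p+q,\ 6)$.

**(1) Cubic material.** Take $(p,q,r)=(0,0,0)$. The matrix has the cubic form. It is not isotropic, because $C_{11}-C_{12}\ne2C_{44}$.

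**(2) Transversely isotropic material.** Take $(0,\frac32,0)$. Then $C_{11}-C_{12}=2C_{66}$, and the matrix has the transversely isotropic form. It is not isotropic, because $V$ is not a multiple of the identity.

**(3) Orthotropic material.** Take $(1,0,0)$. Since $V=\operatorname{diag}(8,7,6)$, the only possible symmetries are the matrices $\operatorname{diag}(\pm1,\pm1,\pm1)$. All of these are symmetries.

**(4) Monoclinic material.** Take $(1,0,\frac14)$. Here $V$ is as in (3), and $C_{1112}\neq0$ forces the first two signs to agree. The symmetry group is exactly the monoclinic one.

This completes the proof of Theorem 3.1. ∎

## 4. The weak version for further anisotropic media

Lemma 3.2 allows kernels that are not Newtonian in any coordinates. It therefore also applies to media that satisfy no relation such as (3.1).

**Theorem 4.1.** *For each fixed $C$ below, only ellipsoids have the uniformity property for all uniform eigenstrains.*

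*(i) $C$ lies in a certain open set $\mathcal U$ of elastic tensors. This set contains every tensor for which $\det A(\xi)$ is a product of three positive definite quadratic forms, and in particular every isotropic tensor.*

*(ii) $C$ is transversely isotropic. In this case a single eigenstrain, depending on $C$, suffices whenever the following equation has a positive root $s$:*

$$
(C_{11}s-C_{44})(C_{44}s-C_{33})+(C_{13}+C_{44})^2s=0. \tag{4.1}
$$

The set $\mathcal U$ meets every symmetry class, including the triclinic one. Indeed, if $C^0$ is isotropic and $\delta>0$ is small, then $C^0+\delta C$ lies in $\mathcal U$ and has the same symmetries as $C$. The single-eigenstrain assertion in (ii) is due to Yuan et al. (2021, proof of Theorem 3.3), whose stretch of coordinates by $s^{-1/2}$ also requires a positive root.

*Proof of (i).* Let $u^{(ij)}$ be the displacement induced by $e_i\odot e_j$. By (2.2),

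$$
\sum_i u_i^{(ij)}=K_j*\chi_\Omega,\qquad K_j=C_{ijkl}\,\partial_lG_{ik}.
$$

Uniformity for all eigenstrains thus makes $K*\chi_\Omega$ affine in $\Omega$. The Fourier transform of $K$ is

$$
\widehat K_j(\xi)=-\mathrm i\,(A^{-1})_{ik}C_{ijkl}\xi_l=-\frac{\mathrm i}2\,\frac{\partial}{\partial\xi_j}\log\det A(\xi).
$$

This also holds in the sense of distributions, since $\log\det A$ has only a logarithmic singularity at the origin. Hence $\operatorname{curl}\widehat K=0$, which means $z\times K(z)=0$. So $K(z)=z\,k_C(z)$, where $k_C$ is even and homogeneous of degree $-3$.

By (2.2), $k_C(z)$ is jointly continuous in $C$ and $z\ne0$. The set $\mathcal U=\{C:k_C>0\text{ on }S^2\}$ is therefore open, and Lemma 3.2 applies to each of its members.

If $\det A=\prod_{\alpha=1}^3\xi\cdot P^{(\alpha)}\xi$, comparison of Fourier transforms gives $K=\sum_\alpha P^{(\alpha)}\nabla\Gamma_{P^{(\alpha)}}$. Then $k_C=\sum_\alpha k_{P^{(\alpha)}}>0$. An isotropic tensor with Lamé constants $\lambda,\mu$ has $\det A=\mu^2(\lambda+2\mu)|\xi|^6$, which is of this form. ∎

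*Proof of (ii).* We use the classical decomposition of transversely isotropic fields (see Ding et al., 2006). Take $x_3$ along the symmetry axis. Put $\Delta'=\partial_1^2+\partial_2^2$, $\theta=\partial_1u_1+\partial_2u_2$ and $c=C_{13}+C_{44}$. Then

$$
\begin{aligned}
(A(\partial)u)_\alpha&=(C_{66}\Delta'+C_{44}\partial_3^2)u_\alpha+\partial_\alpha\big[(C_{11}-C_{66})\theta+c\,\partial_3u_3\big],\qquad\alpha=1,2,\\
(A(\partial)u)_3&=(C_{44}\Delta'+C_{33}\partial_3^2)u_3+c\,\partial_3\theta .
\end{aligned}\tag{4.2}
$$

Taking the curl of the first two equations removes the bracket. With $P=\operatorname{diag}(C_{66},C_{66},C_{44})$, this gives

$$
\partial_1u_2-\partial_2u_1=(\sigma^*_{2j}\partial_1-\sigma^*_{1j}\partial_2)\,\partial_jN_P .
$$

Take $\sigma^*=e_1\odot e_1,\ e_2\odot e_3,\ e_1\odot e_3,\ e_1\odot e_2$ in turn. Uniformity shows that $\partial_1\partial_2N_P$, $\partial_1\partial_3N_P$, $\partial_2\partial_3N_P$ and $(\partial_1^2-\partial_2^2)N_P$ are constant in $\Omega$. All mixed third derivatives therefore vanish there. So do $\partial_1^3N_P=\partial_1\partial_2^2N_P$ and $\partial_2^3N_P=\partial_2\partial_1^2N_P$. Corollary 3.1 now applies.

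Next, suppose that (4.1) has a positive root. Choose $s>0$ and $m$ with

$$
cm=C_{11}s-C_{44},\qquad mC_{33}=s(c+mC_{44}).
$$

If $c\neq0$, the first equation defines $m$ and the second is (4.1). If $c=0$, take $s=C_{44}/C_{11}$ and $m=0$. Let $P=\operatorname{diag}(1,1,s)$. By (4.2), the field $u=(\partial_1N_P,\ \partial_2N_P,\ m\,\partial_3N_P)$ solves (2.1) for $\sigma^*=\operatorname{diag}(C_{11},C_{11},c+mC_{44})$. If it is affine in $\Omega$, Corollary 3.1 applies again. ∎

## 5. Counter-examples to the strong version of the high-order conjecture

Yuan et al. (2021, Theorem 4.1 and Section 5) obtained counter-examples of even degree from an obstacle problem. In degrees $n\ge2$, even or odd, explicit examples can be given.

**Theorem 5.1.** *Let $n\ge2$ be an integer.*

*(i) For every elastic tensor, some smooth convex non-ellipsoidal inclusion has the polynomial conservation property for an eigenstrain of degree $n$.*

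*(ii) Let $C$ be isotropic, or have the $x_3$-axis as a two-fold axis and satisfy (3.1). Then the shell $\{1<|x|<2\}$ has this property for an eigenstress $\rho(x)\Sigma$, where $\Sigma$ is constant and $\rho$ is a polynomial of degree $n$. The stress in the shell also has degree $n$.*

Part (i) already gives Theorem 4.1 of Yuan et al. (2021), but it uses a stress-free eigenstrain, called impotent by Furuhashi and Mura (1979). Part (ii) gives stressed examples with eigenstresses of the product form $\rho(x)\Sigma$ used by Yuan et al.

*Proof of (i).* Let $f(x)=|x|^2-1+\delta x_1^{n+1}$. For small $\delta>0$, this function is convex on $\{|x|\le2\}$, positive on $\{|x|=2\}$, and negative at the origin. Thus $\Omega=\{|x|<2:f(x)<0\}$ is smooth and convex. For $t$ near $0$, its section by the plane $x_1=t$ has area $\pi(1-t^2-\delta t^{n+1})$. For an ellipsoid this area is quadratic in $t$, so $\Omega$ is not an ellipsoid.

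Take $\varepsilon^*=e_1\odot\nabla f$, which has degree $n$. Since $f=0$ on $\partial\Omega$, the field $u=f\chi_\Omega\,e_1$ is Lipschitz, and its strain is $\varepsilon^*\chi_\Omega$. It therefore solves (2.1) for every $C$, and it has degree $n+1$ in $\Omega$. ∎

*Proof of (ii).* In the isotropic case, take $P=\Sigma=I$. In the case (3.1), take $P$ as in (3.4) and $\Sigma=e_3\otimes e_3$. In the latter case the symmetric matrix $A$ is block diagonal by (3.4), so $u_1=u_2=0$. Put

$$
\varphi=(1-|x|^2)^2x_1^{n-2},\qquad \rho=L_P\varphi .
$$

The leading part of $\varphi$ has non-negative coefficients and contains $x_3^4x_1^{n-2}$. Hence $\rho$ has degree $n$, and $\partial_3^2\rho$ is non-zero of degree $n-2$.

Let $B_R=\{|x|<R\}$. Since $\varphi$ and $\nabla\varphi$ vanish on $\partial B_1$, we have $L_P(\varphi\chi_{B_1})=\rho\chi_{B_1}$. In the two cases, the eigenstress $\rho\Sigma$ on $B_1$ therefore induces the displacements

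$$
\frac{\nabla(\varphi\chi_{B_1})}{\lambda+2\mu}\qquad\text{and}\qquad \partial_3(\varphi\chi_{B_1})\,e_3 ,
$$

respectively. Both vanish outside $B_1$. By superposition, the shell and the full ball $B_2$ induce the same displacement in the shell.

Eshelby's polynomial conservation theorem states that, in any homogeneous elastic medium, a polynomial eigenstrain of degree $n$ in an ellipsoid induces a polynomial displacement of degree at most $n+1$ in it (Eshelby, 1961; Asaro and Barnett, 1975). Applied to $B_2$, it shows that $u$ is such a polynomial in the shell.

Finally, we check that the degrees are attained. In the isotropic case, the divergence of (2.1) and Liouville's theorem give $(\lambda+2\mu)\operatorname{div}u=\rho$ in the shell. The stress there has trace $-4\mu\rho/(\lambda+2\mu)$. In the case (3.1), equation (3.4) gives $L_P\partial_3u_3=\partial_3^2\rho$ in the shell. Hence $\partial_3u_3$ and the stress component $\sigma_{11}=-C_{55}\partial_3u_3$ have degree $n$. ∎

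## 6. Conclusions and discussion

The generalized weak version for the four symmetries follows from two facts. One displacement component satisfies a scalar equation, and no divergence-free affine field can point strictly inward at every contact point of the smallest enclosing ellipsoid. Neither elliptic integrals nor an ellipsoid with a prescribed potential is needed.

We have not revisited the counter-example to the strong version for uniform eigenstrains, which Yuan et al. (2021) deduce from the construction of Liu (2008). Nor do we settle the weak version for an arbitrary fixed elastic tensor. The proof of Theorem 4.1 gives $K(z)=z\,k_C(z)$ in every medium, but inequality (3.3) uses the positivity of $k_C$. Media in which $k_C$ changes sign would require a further idea.
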